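# A short proof of the existence of Sobolev almost periodic tori for the 1d NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biasco, Massetti and Procesi constructed infinite-dimensional elliptic invariant tori of finite regularity for the nonlinear Schrödinger equation on the circle with a convolution potential. We give a short, self-contained proof. The KAM induction is replaced by one application of the contraction principle, and the small divisor analysis by one product inequality.

## 1. Introduction

### The theorem

Consider, for $x\in\mathbb R/2\pi\mathbb Z$,
$$iu_t+u_{xx}-V*u+f(|u|^2)u=0,\tag{1}$$
where $f(y)=\sum_{d\ge1}f_dy^d$ has real coefficients and $|f|_{\mathtt R}=\sum|f_d|\mathtt R^d<\infty$. In Fourier coefficients, (1) reads $\dot u=X_{H_V}(u)$, where $X_H=(-i\partial_{\bar u_j}H)_{j\in\mathbb Z}$ and
$$H_V=\sum_j(j^2+V_j)|u_j|^2+P,\qquad P=-\sum_{d\ge1}\frac{f_d}{d+1}\int|u|^{2d+2}\frac{dx}{2\pi}.$$
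Put $\lfloor j\rfloor=\max(2,|j|)$ and $\langle h\rangle=\max(1,h)$. Let $w_q$ be the sequence space with norm $|u|_q=\sup_j\lfloor j\rfloor^q|u_j|$, and $B^q_r$ its open ball of radius $r$.

The tangential sites are distinct integers $\mathcal S=\{s_0,s_1,\dots\}$. The other sites are called normal. The case treated in [1] is $s_h=2^h$. We only use that, for some $\kappa>1$,
$$|s_h|\ge\exp\big((\log h)^{1+\kappa}\big)\quad\text{for all large }h.\tag{2}$$

Let $\mathcal Q=\{\omega\in\mathbb R^{\mathbb Z}:|\omega_j-j^2|\le\frac12\}=\mathcal Q_{\mathcal S}\times\mathcal Q_{\mathcal S^c}$. On such cubes, "Borel" and "measure" refer to the product $\sigma$-algebra and the product probability measure. Metric and topological notions refer to the sup distance.

Let $\mathcal L$ be the set of nonzero, finitely supported $\ell\in\mathbb Z^{\mathbb Z}$ with
$$\sum_j\ell_j=\sum_jj\ell_j=0,\qquad \sum_{j\notin\mathcal S}|\ell_j|\le2.$$
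Fix $\tau\ge2$ and define
$$\Delta_\ell=\prod_h\big(1+\langle h\rangle^2\ell_{s_h}^2\big),\qquad \mathcal D_\gamma=\{\omega\in\mathcal Q:|\omega\cdot\ell|\ge\gamma\Delta_\ell^{-\tau}\ \text{ for all }\ell\in\mathcal L\}.$$

**Theorem.** *Let $p>1$. There are $\varepsilon_*,C>0$, depending only on $p,\tau,\mathcal S$, with the following property. Suppose that*
$$0<\gamma\le1,\qquad 0<r^2\le\varepsilon_*\mathtt R,\qquad \varepsilon:=\frac{|f|_{\mathtt R}\,r^2}{\gamma\mathtt R}\le\varepsilon_*.$$
*Let $\sqrt I\in B^p_r$ be supported in $\mathcal S$, let $\mathcal T_I=\{u:|u_j|^2=I_j\ \forall j\}$, and let $W\in[-\frac14,\frac14]^{\mathcal S^c}$. Then there are Lipschitz maps $\Omega:\mathcal Q_{\mathcal S}\to\mathcal Q_{\mathcal S^c}$ and $V:\mathcal Q_{\mathcal S}\to\ell^\infty$, with $V_j=W_j$ for $j\notin\mathcal S$, such that:*

**(a)** *The functions $\Omega_j(\nu)-j^2-W_j$ for $j\notin\mathcal S$, and $V_j(\nu)+j^2-\nu_j$ for $j\in\mathcal S$, are bounded by $C\gamma\varepsilon$ and have Lipschitz constants at most $C\varepsilon$.*

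**(b)** *The set $\mathcal C=\{\nu:(\nu,\Omega(\nu))\in\mathcal D_\gamma\}$ is closed, nowhere dense and Borel, with measure at least $1-C\gamma$. Moreover, the potentials $V(\nu)|_{\mathcal S}$, $\nu\in\mathcal C$, cover a subset of $[-\frac14,\frac14]^{\mathcal S}$ of measure at least $1-C\gamma$.*

**(c)** *For $\nu\in\mathcal C$ there is an analytic symplectic change of variables $\Phi:B^p_{2r}\to B^p_{4r}$, with $|\Phi(u)-u|_p\le C\varepsilon r$, such that*
$$H_{V(\nu)}\circ\Phi=\sum_{j\in\mathcal S}\nu_j|u_j|^2+\sum_{j\notin\mathcal S}\Omega_j(\nu)|u_j|^2+R.\tag{3}$$
*Here $X_R:B^p_{4r}\to w_p$ is analytic and, up to a constant, $R$ has order at least three at $\mathcal T_I$ in the sense of Section 2. In particular $X_R$ and the normal Hessian of $R$ vanish on $\mathcal T_I$. Thus $\mathcal T_I$ is an elliptic KAM torus of frequency $\nu$.*

**(d)** *For $\nu\in\mathcal C$ and $u\in\mathcal T_I$, the curve $t\mapsto\Phi(e^{-i\nu t}u)$ is almost periodic in $\ell^1$ and solves (1), Fourier coefficient by Fourier coefficient.*

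For $s_h=2^h$ this gives Theorems 1 and 2 of [1], without their hypothesis $W_0\neq0$. Three points in that statement need comment.

1. If $p\le3/2$, then $H_V$ is not finite on $w_p$. Identity (3) holds pointwise on $B^q_{2r}$ for every $q\ge p$ with $q>3/2$, hence also between power series. Part (d) holds for every $p>1$.

2. Bounds on $\gamma$ and $r^2/\mathtt R$ are tacit in [1]. Without them the nonlinearity need not be small, or even defined, on $B^p_{4r}$. Both follow from the assumption $\gamma\le\min(\frac14,|f|_{\mathtt R})$ that the authors add in [2]. If $C\gamma\ge1$, one obtains positive measure by using $\gamma_0=1/(2C)$ instead, which only multiplies $\varepsilon_*$ by $\gamma_0/\gamma$.

3. The statement in [1] has $|V_j|\le\frac12$. The authors change this to $|V_j|\le1$ in [2], and (a) gives $|V_j|\le\frac12+C\gamma\varepsilon$. The final remark explains why the margin appears when one measures frequencies. If one measures potentials instead, the second half of (b) gives positive measure within the original range.

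### Previous work and what is new

Bourgain [5] constructed full-dimensional Gevrey tori for the quintic equation (1). This was extended in [3], and Cong [6] reached slower decay, still within $C^\infty$. Infinite-dimensional tori without external parameters, with rapidly decaying actions, are constructed in [7, 8].

The finite regularity theorem is due to Biasco, Massetti and Procesi [1]. In [2] they extend it to sets satisfying (2) and some further superadditivity conditions, which we do not need. To my knowledge these are the only proofs.

The proof in [1] imports its functional setting from [3, 4]. Its small divisor lemma has six cases, most of them subdivided. Each KAM step solves a triangular system of four equations and inverts an operator on $\ell^\infty$, while an inductive lemma tracks the dependence on the counterterm. Finally the counterterm is extended off the Diophantine set.

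The contribution of this paper is a simpler proof, which uses no result of [1–5].

- **The induction becomes one fixed point equation**, (12), for the whole sequence of Hamiltonians. The counterterm is an explicit series, and the homological equation is a plain division.
- **The six cases become one inequality**, (8), which does not distinguish tangential from normal sites.
- **The radius and the parameter set never change.** Coefficients lie in a Banach algebra of functions on all of $\mathcal Q$. Lipschitz dependence and measurability therefore need no separate estimates and no extension theorem.

Several ingredients are borrowed. The expansion in $|u_j|^2-I_j$, and the observation that near a resonance the two largest indices are controlled by the others, are Bourgain's [5]. The basic norm, the sparse sites, the set $\mathcal D_\gamma$ and the counting idea in Lemma 5 come from [1, 3]. Counterterms go back to Moser [9]. Our weights $\eta$ imitate the shrinking domains of classical KAM theory [10]. Viewing KAM as a stable manifold problem is familiar from renormalization [11], and (12) is the Lyapunov–Perron equation of that problem (compare [12]). A different, paradifferential route from fixed point theorems to finite-dimensional KAM is given in [13].

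## 2. Hamiltonians

Constants $C,c>0$ depend only on $p,\tau,\mathcal S$ and may change from line to line. We take $\varepsilon_*$ small. For an integer vector $a$ we write $|a|=\sum|a_j|$, and $e_j$ is the $j$-th unit vector.

Let $\mathcal A$ be the Banach algebra of bounded Lipschitz Borel functions $g:\mathcal Q\to\mathbb C$, with norm $|g|_{\mathcal A}=\sup|g|+\gamma\operatorname{Lip}g$. A *Hamiltonian* is a formal series, taken modulo constants,
$$F=\sum F_{\alpha\beta}u^\alpha\bar u^\beta,\qquad F_{\alpha\beta}\in\mathcal A.$$
We always write $a=\alpha+\beta$ and $\ell=\alpha-\beta$. We only allow monomials that conserve mass and momentum: $\sum\ell_j=\sum j\ell_j=0$. We call $F$ *real* if $F_{\beta\alpha}=\overline{F_{\alpha\beta}}$.

For $q>1$ let $\mathcal H_q$ be the complex Banach space with norm
$$\|F\|_q=\sup_j\sum_{\alpha,\beta}|F_{\alpha\beta}|_{\mathcal A}\;a_j\,\rho^{a-2e_j},\qquad\rho_i=4r\lfloor i\rfloor^{-q}.\tag{4}$$
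For example, $D_\lambda=\sum\lambda_j|u_j|^2$ has norm $2\sup_j|\lambda_j|_{\mathcal A}$ for every $q$.

Fix $\omega$, normalize $F(0)=0$, and let $u,\bar u$ be independent points of $B^q_{4r}$. The series $F$ converges absolutely, since $\sum\rho_j^2<\infty$. Its derivatives in $u_j$ and $\bar u_j$ are majorized by $\rho_j\|F\|_q$. So $X_F$ is holomorphic there, and
$$|X_F|_q\le4r\|F\|_q.\tag{5}$$
The derivative of $G$ along $X_F$ is
$$\operatorname{ad}_FG=\{F,G\}=i\sum_k\big(\partial_{u_k}F\,\partial_{\bar u_k}G-\partial_{\bar u_k}F\,\partial_{u_k}G\big).$$

Given a multi-index $a$ with $|a|=d$, list the numbers $\lfloor j\rfloor$, each $a_j$ times, as $n_1\ge\dots\ge n_d$. Put
$$N(a)=n_3n_4\cdots n_d\ \ge\ 2^{d-2}.$$
Note that $N(a')\le N(a)$ if $a'\le a$ componentwise.

**Lemma 1.**

1. *Replacing $q$ by $q+\delta$, with $\delta>0$, multiplies each term of (4) by at most $N(a)^{-\delta/5}$. In particular $\|F\|_q$ is nonincreasing in $q$.*
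2. *For $0<\delta\le1$, $\ \|\{F,G\}\|_{q+\delta}\le C\delta^{-1}\|F\|_q\|G\|_q$.*
3. *For $p_0=(1+p)/2$, $\ \|P\|_{p_0}\le C\gamma\varepsilon$.*

*Proof.* 1. The degree $d$ is even. Conservation of momentum and $3^5<2^8$ give
$$n_1/n_2\le d-1\le3^{(d-2)/2}\le N(a)^{4/5}.$$
If $a_j\ne0$, the factor in question is
$$\Big(\frac{\lfloor j\rfloor^2}{n_1\cdots n_d}\Big)^\delta\le\Big(\frac{n_1}{n_2N(a)}\Big)^\delta\le N(a)^{-\delta/5}.$$

2\. With $\rho$ taken at $q+\delta$, the $j$-th sum in (4) for $\{F,G\}$ is at most
$$\sum|F_{\alpha\beta}|_{\mathcal A}|G_{\alpha'\beta'}|_{\mathcal A}\sum_ka_ka'_k\,(a_j+a'_j)\,\rho^{a+a'-2e_k-2e_j}.$$
In the part containing $a_j$, sum over $\alpha',\beta'$ and then over $k$. The result is at most
$$\|G\|_{q+\delta}\sum|F_{\alpha\beta}|_{\mathcal A}\,|a|\,a_j\rho^{a-2e_j}.$$
Now use part 1 and $|a|\,2^{-\delta(|a|-2)/5}\le C/\delta$. The other part is symmetric.

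3\. Take $q=p_0$. If $i+k=j$, then $\max(\lfloor i\rfloor,\lfloor k\rfloor)\ge\lfloor j\rfloor/2$. Hence the convolution satisfies $(\rho*\rho)_j\le Cr\rho_j$. As $\rho$ is even and $r^2\le\varepsilon_*\mathtt R$,
$$\|P\|_q\le2\sup_j\rho_j^{-1}\sum_d|f_d|\,(\rho^{*(2d+1)})_j\le2\sum_d|f_d|(Cr)^{2d}\le C|f|_{\mathtt R}\,r^2/\mathtt R.\qquad\square$$

### Order at the torus

For $j\in\mathcal S$ put $y_j=|u_j|^2-I_j$. Every monomial is uniquely $M=|u|^{2m}M_0$, where $m$ is supported in $\mathcal S$ and $M_0$ contains no factor $|u_j|^2$ with $j\in\mathcal S$. Since $M=(I+y)^mM_0$, the products $y^mM_0$ form another basis of the polynomials.

The *order* of $y^mM_0$ is $2|m|$ plus the degree of $M_0$ in the normal variables. Let $\Pi_0,\Pi_1,\Pi_2$ be the projections onto orders $0,1,2$, extended termwise to series. Let
$$\Pi_3=1-\Pi_0-\Pi_1-\Pi_2$$
be the projection onto orders **at least** three. All four preserve $\ell$ and reality.

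The condition on $R$ in (c) is $R=\Pi_3R$, which is the normal form condition of [1]. For a basis element of order at least three, all first derivatives and all second normal derivatives vanish on $\mathcal T_I$. The same then holds for $R=\sum R_{\alpha\beta}\Pi_3(u^\alpha\bar u^\beta)$.

For $0<\eta\le1$ set
$$\|F\|_{q,\eta}=\sum_{k=0}^3\eta^{k-3}\|\Pi_kF\|_q\ \ge\ \|F\|_q.$$

**Lemma 2.** *For $1<q\le p$, each $\Pi_k$ has norm at most $7$ on $\mathcal H_q$. If $\Pi_3F=0$, $0<\delta\le1$ and $q+\delta\le p$, then*
$$\|\{F,G\}\|_{q+\delta,\eta}\le C\,\frac\eta\delta\,\|F\|_{q,\eta}\|G\|_{q,\eta}.\tag{6}$$

*Proof.* For $k\le2$, the polynomial $\Pi_kM$ is one of
$$0,\qquad I^mM_0,\qquad\sum_im_iI^{m-e_i}\big(|u_i|^2-I_i\big)M_0.$$
Replacing a factor $|u_i|^2$ by $I_i\le\rho_i^2/16$ divides the contribution of a monomial to each sum in (4) by at least $16$. The last expression has $2|m|$ terms, each with at least $|m|-1$ replacements, and $2|m|\,16^{1-|m|}\le2$. Thus $\|\Pi_k\|\le2$ for $k\le2$, and $\|\Pi_3\|\le7$.

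Give the tangential $u_j,\bar u_j$ weight $0$, the normal ones weight $1$, and $y_j$ weight $2$. A product of these generators of total weight $k$ contains only orders $\ge k$, because substituting $u_j\bar u_j=I_j+y_j$ never lowers the weight. Two generators whose weights add up to more than $2$ Poisson commute. By the Leibniz rule, for $k\le2$ and $l\le3$,
$$\Pi_n\{\Pi_kF,\Pi_lG\}=0\quad\text{if }n<k+l-2.$$
Our estimates bound sums of absolute values, so this identity and the projection identities pass from polynomials to series by Fubini's theorem.

For $n\ge k+l-2$ we have $\eta^{n-3}\le\eta\cdot\eta^{k-3}\eta^{l-3}$. Now (6) follows from Lemma 1. $\square$

Split each Hamiltonian as
$$F=[F]+EF+\Pi_3F,$$
where $[F]$ and $EF$ collect the monomials of $(1-\Pi_3)F$ with $\ell=0$ and $\ell\ne0$ respectively. The maps $F\mapsto[F]$, $EF$, $F-[F]$ only delete monomials from each $\Pi_kF$, so they do not increase $\|\cdot\|_{q,\eta}$.

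Every monomial of $EF$ has $\ell\in\mathcal L$. The nonconstant basis elements with $\ell=0$ and order at most two are the $y_j$ and the normal $|u_j|^2$. Hence $[F]$ has the form $D_\lambda$, and
$$\|D_\lambda\|_{q,\eta}=2\eta^{-1}\sup_j|\lambda_j|_{\mathcal A}$$
is independent of $q$.

## 3. Small divisors

Every $\ell\in\mathcal L$ has $|\ell|\ge4$, since $|\ell|$ is even and $e_i-e_j$ has nonzero momentum for $i\neq j$. Call $\ell\in\mathcal L$ *near-resonant* if $|\sum j^2\ell_j|\le|\ell|$. For all other $\ell\in\mathcal L$ we have $|\omega\cdot\ell|\ge|\ell|/2\ge2$ on $\mathcal Q$.

Define
$$g_\ell(\omega)=\frac{\omega\cdot\ell}{\max\big(|\omega\cdot\ell|,\gamma\Delta_\ell^{-\tau}\big)^2},\qquad \Gamma F=i\sum g_\ell\,(EF)_{\alpha\beta}\,u^\alpha\bar u^\beta.$$
The operator $\Gamma$ preserves reality, commutes with each $\Pi_k$, and satisfies $\Pi_3\Gamma=0$. On $\mathcal D_\gamma$ we have $g_\ell=1/(\omega\cdot\ell)$, so
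$$\{\Gamma F,D_\omega\}=-EF\qquad\text{at each }\omega\in\mathcal D_\gamma.\tag{7}$$

**Lemma 3.** *If $0<\delta\le1$ and $q+\delta\le p$, then*
$$\|\Gamma F\|_{q+\delta,\eta}\le\gamma^{-1}K(\delta)\|F\|_{q,\eta},\qquad K(\delta)=\exp\exp\big(C\delta^{-1/\kappa}\big).$$

*Proof.* Let $N=N\big((|\ell_j|)_j\big)\le N(a)$. By Lemma 1 it suffices to prove $\gamma|g_\ell|_{\mathcal A}N^{-\delta/5}\le K(\delta)$. If $\ell$ is not near-resonant, then $|g_\ell|_{\mathcal A}\le2$ and we are done. For near-resonant $\ell$ we claim that
$$\prod_j\lfloor j\rfloor^{|\ell_j|}\le N^6.\tag{8}$$

Write $\ell=\sum_{i=1}^{|\ell|}\sigma_ie_{j_i}$ with $\sigma_i=\pm1$ and $|j_1|\ge|j_2|\ge\cdots$. A sum of numbers $\ge2$ is at most their product, and $|\ell|\le2^{|\ell|-2}\le N$. So momentum conservation and near-resonance give
$$|\sigma_1j_1+\sigma_2j_2|\le N,\qquad|\sigma_1j_1^2+\sigma_2j_2^2|\le2N^2.$$
If $\sigma_1=\sigma_2$, then $j_1^2\le2N^2$. Otherwise $1\le|j_1-j_2|\le N$, and therefore $|j_1+j_2|\le2N^2$. Either way $\lfloor j_2\rfloor\le\lfloor j_1\rfloor\le2N^2$. The product in (8) is thus at most $4N^5\le N^6$, as claimed.

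The function $x/\max(|x|,d)^2$ is bounded by $d^{-1}$ and has Lipschitz constant $d^{-2}$. Since $1+|\ell|\le3\Delta_\ell$,
$$\gamma|g_\ell|_{\mathcal A}\le(1+|\ell|)\Delta_\ell^{2\tau}\le3\Delta_\ell^{3\tau}.$$
Put $k_h=|\ell_{s_h}|$ and $\theta=\delta/(90\tau)$. By (8),
$$\gamma|g_\ell|_{\mathcal A}N^{-\delta/5}\le3\Big(\prod_h\big(1+\langle h\rangle^2k_h^2\big)\lfloor s_h\rfloor^{-\theta k_h}\Big)^{3\tau}.$$
For $h\ge2$ we have $1+h^2k_h^2\le h^{3k_h}$. So by (2), the $h$-th factor is at most $1$ when $h\ge h_\delta:=\exp(C\delta^{-1/\kappa})$. There are at most $h_\delta+1$ other factors, and each is at most
$$h_\delta^2\,\sup_{k\ge0}(1+k^2)2^{-\theta k}\le Ch_\delta^2\delta^{-2}.$$
This gives the bound $K(\delta)$, after enlarging $C$. $\square$

## 4. The fixed point

Fix $1<\kappa'<\kappa$. Starting from $p_0=(1+p)/2$, set
$$\delta_n=c(n+1)^{-\kappa'},\qquad p_{n+1}=p_n+2\delta_n,\qquad\eta_n=\exp\big(-(5/4)^n\big),$$
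with $c\le1$ so small that $p_\infty=\lim p_n<p$. Write $\|\cdot\|_{(n)}=\|\cdot\|_{p_n,\eta_n}$. Since $\log\log K(\delta_n)=O(n^{\kappa'/\kappa})=o(n)$,
$$\eta_n^{1/4}K(\delta_n)/\delta_n\le C2^{-n}.\tag{9}$$

**Proposition 4.** *There are real-valued $\lambda_j\in\mathcal A$ and real $G_n,\chi_n,R\in\mathcal H_{p_\infty}$ with*
$$|\lambda_j|_{\mathcal A}\le C\gamma\varepsilon,\qquad\|\chi_n\|_{p_\infty}\le C2^{-n}\varepsilon,\qquad G_0=D_\lambda+P,\qquad G_n\to R=\Pi_3R,$$
*such that, at each $\omega\in\mathcal D_\gamma$,*
$$e^{\operatorname{ad}_{\chi_n}}(D_\omega+G_n)=D_\omega+G_{n+1}.$$
*Apart from the term $D_\omega$, this Lie series converges in $\mathcal H_{p_\infty}$.*

*Proof.* **A quadratic map.** Define
$$Z(G)=\sum_{k\ge1}\frac1{k!}\operatorname{ad}_{\Gamma G}^k\Big(G-\frac{EG}{k+1}\Big).$$
By (7), at each $\omega\in\mathcal D_\gamma$,
$$e^{\operatorname{ad}_{\Gamma G}}(D_\omega+G)=D_\omega+G-EG+Z(G).\tag{10}$$

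Apply Lemma 3 with loss $\delta_n$, and then apply (6) $k$ times with loss $\delta_n/k$. Using $k^k\le e^kk!$ and (9), we get
$$\frac1{k!}\big\|\operatorname{ad}^k_{\Gamma G}F\big\|_{p_{n+1},\eta_n}\le\big(C2^{-n}\eta_n^{3/4}\gamma^{-1}\|G\|_{(n)}\big)^k\,\|F\|_{(n)}.$$
Replacing $\eta_n$ by $\eta_{n+1}$ in the norm costs at most $(\eta_n/\eta_{n+1})^3=\eta_n^{-3/4}$. Hence
$$\|Z(G)\|_{(n+1)}\le C2^{-n}\gamma^{-1}\|G\|_{(n)}^2\qquad\text{if }\|G\|_{(n)}\le c\gamma.\tag{11}$$
On this ball $Z$ is a uniformly convergent sum of continuous polynomial maps, so it is holomorphic.

**The equation.** Consider the Banach space of sequences $\mathbf G=(G_n)_{n\ge0}$ with norm $\|\mathbf G\|=\sup_n\|G_n\|_{(n)}$. Given $\mathbf G$ with $\|\mathbf G\|<c\gamma$, put $P_0=P$ and $P_{n+1}=Z(G_n)$. We solve
$$\boxed{\,G_n=\sum_{m<n}\Pi_3P_m+\big(P_n-[P_n]\big)-\sum_{m>n}[P_m]\qquad(n\ge0).\,}\tag{12}$$

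The directions of summation are chosen to match the norms. On the range of $\Pi_3$, the norm $\|\cdot\|_{(n)}$ equals $\|\cdot\|_{p_n}$ and is nonincreasing in $n$. On Hamiltonians $D_\lambda$ it equals $2\eta_n^{-1}\sup_j|\lambda_j|_{\mathcal A}$ and is increasing in $n$. So the $m$-th term of (12) has $\|\cdot\|_{(n)}$-norm at most $\|P_m\|_{(m)}$.

By (11) and Lemmas 1 and 2, the right side of (12) is therefore a holomorphic map $T(\mathbf G)$ with
$$\|T(0)\|\le\|P\|_{(0)}\le C_1\gamma\varepsilon,\qquad\|T(\mathbf G)-T(0)\|\le C\gamma^{-1}\|\mathbf G\|^2.$$
Cauchy's estimate gives $\|dT\|\le C\varepsilon$ on the closed ball of radius $2C_1\gamma\varepsilon$. For small $\varepsilon_*$, the map $T$ is thus a contraction of this ball into itself. Its fixed point is real, because $T$ preserves reality. By (11) it satisfies
$$\sum_{m\ge1}\|P_m\|_{(m)}\le C\gamma\varepsilon^2.$$

**Conclusion.** Set
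$$D_\lambda=-\sum_{m\ge0}[P_m],\qquad R=\sum_{m\ge0}\Pi_3P_m,\qquad\chi_n=\Gamma G_n.$$
Then $|\lambda_j|_{\mathcal A}\le C\gamma\varepsilon$. Equation (12) gives $G_0=D_\lambda+P$ and $G_n\to R$ in $\mathcal H_{p_\infty}$. It also gives $EG_n=EP_n$ and
$$G_{n+1}-G_n=P_{n+1}-EP_n=Z(G_n)-EG_n.$$
By (10), this is the required conjugacy. Finally, $\Pi_3\chi_n=0$, so Lemma 3 and (9) give
$$\|\chi_n\|_{p_\infty}\le\eta_n\|\chi_n\|_{p_n+\delta_n,\eta_n}\le C\eta_nK(\delta_n)\,\varepsilon\le C2^{-n}\varepsilon.\qquad\square$$

## 5. Proof of the theorem

### Parameters: part (a)

We have $H_V=D_\omega+G_0$ exactly when
$$\omega_j=j^2+V_j-\lambda_j(\omega)\qquad(j\in\mathbb Z).\tag{13}$$
The functions $\lambda_j$ are bounded by $C\gamma\varepsilon<\frac14$ and have Lipschitz constants at most $C\varepsilon$.

Write $\omega=(\nu,\Omega)$ and take $V_j=W_j$ for $j\notin\mathcal S$. For fixed $\nu$, the right sides of (13) with $j\notin\mathcal S$ define a contraction of $\mathcal Q_{\mathcal S^c}$. Its fixed point $\Omega(\nu)$ has Lipschitz constant at most $C\varepsilon$. It is Borel, being a limit of Borel iterates.

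For $j\in\mathcal S$ put $V_j(\nu)=\nu_j-j^2+\lambda_j(\nu,\Omega(\nu))$. Then (13) and (a) hold.

### Measure: part (b)

**Lemma 5.** *Let $b\in\{\frac14,\frac12\}$ and let $\omega:[-b,b]^{\mathcal S}\to\mathcal Q$ be Borel. Suppose that $\xi\mapsto\omega(\xi)-(\xi,0)$ has Lipschitz constant at most $\frac14$. Then $\{\xi:\omega(\xi)\notin\mathcal D_\gamma\}$ has measure at most $C\gamma$.*

*Proof.* Only near-resonant $\ell$ can violate the Diophantine condition. Fix one, and put $k=\ell|_{\mathcal S}$ and $d=\gamma\Delta_\ell^{-\tau}$. Since $|\ell|\ge4$, we have $|k|\ge|\ell|/2$.

Along each line $\xi+t\operatorname{sgn}k$, the function $\omega\cdot\ell$ increases at rate at least $|k|-|\ell|/4\ge|k|/2$. So $|\omega\cdot\ell|<d$ only on a $t$-interval of length at most $4d/|k|$. These lines enter the cube through at most $|k|$ faces. By Fubini's theorem, $\{|\omega\cdot\ell|<d\}$ has measure at most $4d/(2b)\le8d$.

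The normal part of $\ell$ is $0$, $\pm e_i$, $\pm(e_i+e_j)$, or $e_i-e_j$ with $i\neq j$. It is therefore determined by the three sums $\sum_{j\notin\mathcal S}j^n\ell_j$, $n=0,1,2$. Given $k$, the first two sums are fixed by the conservation laws. By near-resonance, the third takes at most $2|k|+5\le5\Delta_\ell$ values.

Summing over $k$ and using $\tau\ge2$, the total measure is at most
$$40\gamma\prod_h\sum_{n\in\mathbb Z}\frac1{1+\langle h\rangle^2n^2}\le40\gamma\prod_h\Big(1+\frac4{\langle h\rangle^2}\Big)\le C\gamma.\qquad\square$$

Apply the lemma to $\omega=(\nu,\Omega(\nu))$ with $\xi_j=\nu_j-j^2$. It shows that the Borel set $\mathcal C$ has measure at least $1-C\gamma$. The set is closed because $\Omega$ is continuous. It contains no $\nu$ with four rational coordinates, since on those four sites $\sum\ell_j=\sum j\ell_j=\nu\cdot\ell=0$ has a nonzero integer solution. Hence $\mathcal C$ is nowhere dense.

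Next let $V=(\xi,W)$ with $\xi\in[-\frac14,\frac14]^{\mathcal S}$, and solve all the equations (13) for $\omega=\omega(\xi)$ by contraction on $\mathcal Q$. Lemma 5 applies to this map too. If $\omega(\xi)\in\mathcal D_\gamma$, uniqueness gives $\omega(\xi)=(\nu,\Omega(\nu))$ with $\nu\in\mathcal C$ and $V(\nu)=(\xi,W)$. This proves (b).

### The change of variables: part (c)

Fix $\nu\in\mathcal C$ and evaluate all coefficients at $\omega=(\nu,\Omega(\nu))$. Consider the time-dependent Hamiltonian
$$2^{n+1}\chi_n\qquad\text{for }2^{-n-1}<t\le2^{-n},\quad n\ge0.$$
Let $q\ge p_\infty$. By Proposition 4, Lemma 1 and (5), its vector field is holomorphic and bounded by $C\varepsilon r$ on the complexified ball $B^q_{4r}$, uniformly in $t$ and $q$. By Cauchy's estimate it is uniformly Lipschitz on $B^q_{3r}$.

Its flow from $t=0$ to $t=1$ is therefore an analytic symplectic diffeomorphism $\Phi$ from $B^q_{2r}$ onto an open subset of $B^q_{3r}$, with $|\Phi(u)-u|_q\le C\varepsilon r$. By uniqueness, $\Phi$ does not depend on $q$.

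The flow from $t=2^{-n}$ to $t=1$ is $\Phi_n=\phi_0\circ\dots\circ\phi_{n-1}$, where $\phi_m$ is the time-one flow of $\chi_m$. By Gronwall's inequality, $\Phi_n\to\Phi$ uniformly on $B^q_{2r}$.

If also $q>3/2$, then $D_\omega$ is a bounded quadratic form on $w_q$. Taylor's formula along the flow of $\chi_n$ gives
$$(D_\omega+G_n)\circ\phi_n=D_\omega+G_{n+1},$$
because the integral remainder tends to zero with the terms of the Lie series in Proposition 4. Thus $H_V\circ\Phi_n=D_\omega+G_n$. Letting $n\to\infty$ proves (3) on $B^q_{2r}$, with $R=\Pi_3R\in\mathcal H_{p_\infty}\subset\mathcal H_p$. This proves (c).

### The solutions: part (d)

For finitely supported $u\in B^{p+2}_{2r}$, identity (3) and symplecticity give, for every $j$,
$$d\Phi_j(u)X_{D_\omega}(u)=X^{j}_{H_V}(\Phi(u))-d\Phi_j(u)X_R(u).$$
By analytic continuation along rays, this holds for all finitely supported $u\in B^p_{2r}$. Integrating along $u(t)=e^{-i\omega t}u$ gives
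$$\Phi_j(u(t))-\Phi_j(u)=\int_0^t\big(X^j_{H_V}\circ\Phi-d\Phi_j\,X_R\big)(u(s))\,ds.$$

Both $\Phi$ and the integrand are Lipschitz on $B_r^{p_\infty}$. Since $p_\infty<p$, the finite truncations of any $u\in\mathcal T_I$ converge to $u$ in $w_{p_\infty}$. So the identity holds for $u\in\mathcal T_I$, where $X_R=0$. Hence $\Phi(u(t))$ solves (1). The same truncations exhibit it as a uniform limit of quasi-periodic curves in $w_{p_\infty}\subset\ell^1$. The theorem is proved. $\blacksquare$

**Remark.** Take $\sqrt{I_j}=\frac r2\lfloor j\rfloor^{-p}$ on $\mathcal S$. By (c), the solutions satisfy $|\Phi_j(u(t))|\ge\frac r4\lfloor j\rfloor^{-p}$ for $j\in\mathcal S$. They lie in no $w_q$ with $q>p$, so their regularity is finite.

If moreover $f(y)=y$, then $\gamma\varepsilon=r^2$. The formula $D_\lambda=-[P]+O(\gamma\varepsilon^2)$ gives, uniformly in $j$,
$$\lambda_j=2\sum_iI_i-I_j+O(\varepsilon r^2)\ge cr^2.$$
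Almost every $\nu$ has $\sup_j(\nu_j-j^2)=\frac12$, so $\sup_jV_j(\nu)>\frac12$ almost everywhere. This accounts for the margin in comment 3 of Section 1.
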